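# Common preperiodic points on average: a proof by one determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ang and Yap proved that two monic polynomials of degree $d\ge 6$ over $\mathbb Q$ have, on average, no common preperiodic point. We give a short, elementary and self-contained proof, valid for every $d\ge2$. A Vandermonde determinant, computed in two bases, replaces all of the potential theory and equidistribution.

## 1. Introduction

Fix $d\ge 2$. Throughout,
$$f=z^d+a_{d-1}z^{d-1}+\dots+a_0,\qquad g=z^d+b_{d-1}z^{d-1}+\dots+b_0$$
have rational coefficients. Let $\operatorname{Prep}(f)\subset\overline{\mathbb Q}\subset\mathbb C$ be the set of points with finite forward orbit under $f$. As in [AY, Theorem 1.3], the point $\infty$ is not counted. Put
$$N(f,g)=|\operatorname{Prep}(f)\cap\operatorname{Prep}(g)|.$$

For $X\ge2$, let
$$F_X=\{r/q:\ r,q\in\mathbb Z,\ |r|\le X,\ 1\le q\le X\}$$
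be the set of rationals of height at most $X$. Distinct elements of $F_X$ differ by at least $X^{-2}$. Also $|F_X|\asymp X^2$, since at most a proportion $\sum_{k\ge2}k^{-2}<1$ of the pairs of positive integers up to $X$ have a common factor.

Let $\mathcal P(X)$ be the set of monic polynomials of degree $d$ with coefficients in $F_X$, and let
$$\mathcal S(X)=\{(f,g)\in\mathcal P(X)^2:\ a_{d-1}=0,\ f\ne g\}.$$
Implied constants depend only on $d$ and $\varepsilon$ unless stated otherwise.

**Theorem 1.** *For every $d\ge2$ and $\varepsilon>0$,*
$$\frac1{|\mathcal S(X)|}\sum_{(f,g)\in\mathcal S(X)}N(f,g)\ll X^{-1+\varepsilon}.$$
*In particular, this average tends to $0$ as $X\to\infty$.*

### Previous work

Ang and Yap [AY, Theorem 1.3] proved that the average tends to $0$ for $d\ge6$, and their proof gives the same rate. They bound the adelic energy pairing of $f$ and $g$ from both sides. The upper bound uses Hölder estimates for Green's functions on the complex and Berkovich lines, the quantitative equidistribution method of Favre and Rivera-Letelier, and Fili's triangle inequality. The lower bound uses moments of equilibrium measures. The result is $N(f,g)\ll X^{k+4+\varepsilon}$, where $\deg(f-g)=d-k$. They then need a second, $p$-adic equidistribution argument for an intermediate class of pairs.

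In 2026, Gong and Yap [GY] proved the uniformity conjecture of DeMarco, Krieger and Ye [DKY] for polynomials: $N(f,g)$ is bounded in terms of the degrees unless $\operatorname{Prep}(f)=\operatorname{Prep}(g)$. Ji and Yap [JY] proved the conjecture for rational maps. Combined with [AY, Corollary 4.4], either result also yields Theorem 1 for all $d\ge2$. That route still rests on the energy pairing, and it adds non-archimedean rigidity theorems and degeneration along ultrafilters.

### What is new

The contribution of this paper is the proof. It uses only the Vandermonde determinant, basic facts about algebraic integers, and elementary counting. It needs no measures, Green's functions, Berkovich spaces or equidistribution. It does not assume that $N(f,g)$ is finite, it treats all pairs at once, and its constants are effective.

The main step is Proposition 3, which in particular gives $N(f,g)\ll X^3\log^2X$ in every degree. The idea is that the difference of the $n$-th iterates of $f$ and $g$ stays bounded on the common preperiodic points, while its leading coefficient grows like $d^n$. Dividing by that coefficient gives a *monic* polynomial that is small at all of these points. If there were many of them, their Vandermonde determinant would be smaller than its denominator allows.

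Theorem 1 is proved in Sections 2 and 3. Section 4 recovers the variant for coordinate slices [AY, Theorem 1.4] and removes its hypothesis on the dimension. We do not discuss the separate results of [AY] on essential minima.

Several ingredients are known, and we prove each of them here. The comparison of two bounds for a discriminant goes back to Fekete [F]. Products of iterates were used as a basis for Vandermonde determinants by Benedetto [Be] and Baker [Ba]. Identity (1) below is an algebraic counterpart of the moment computation in [AY, §3.4], and coefficients of iterates are also compared in [GY]. Lemma 4 is the elementary first case of the proof in [AY], with Rankin's trick in place of estimates for smooth numbers.

## 2. A bound for every pair

We start with the standard escape estimate.

**Lemma 2.** *Let $x\in\operatorname{Prep}(f)$. Then*
$$|x|\le 1+\sum_i|a_i|\qquad\text{and}\qquad |x|_v\le\max(1,|a_0|_v,\dots,|a_{d-1}|_v)$$
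*for every non-archimedean absolute value $|\cdot|_v$ on $\overline{\mathbb Q}$. In particular, if $D$ is a common denominator of the $a_i$, then $Dx$ is an algebraic integer.*

*Proof.* If the first inequality fails, then $|f(x)|\ge|x|^{d-1}\bigl(|x|-\sum_i|a_i|\bigr)>|x|$. If the second fails, then $|f(x)|_v=|x|_v^d>|x|_v$. In either case the same inequality fails for $f(x)$. So the absolute values increase strictly along the orbit, which is impossible for a finite orbit. The last assertion holds because $|Dx|_v\le1$ for all $v$. ∎

**Proposition 3.** *Let $f\ne g$ lie in $\mathcal P(X)$. Let $c$ be the leading coefficient of $f-g$, and put $R=2+\sum_i(|a_i|+|b_i|)$. Then*
$$N(f,g)\ll\frac R{|c|}\log^2X.$$

*Proof.* Write $f_n$ and $g_n$ for the $n$-th iterates, with $f_0=g_0=z$. Let $S=\operatorname{Prep}(f)\cap\operatorname{Prep}(g)$.

**Step 1: a monic polynomial that is small on $S$.** Write $\deg(f-g)=d-k$, so that $1\le k\le d$. We claim that for all $n\ge1$,
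$$f_n-g_n=d^{\,n-1}c\,z^{d^n-k}+(\text{terms of lower degree}).\tag{1}$$
This is clear for $n=1$. For the inductive step, write
$$f_{n+1}-g_{n+1}=(f_n-g_n)\cdot\frac{f(f_n)-f(g_n)}{f_n-g_n}+(f-g)(g_n).$$
The quotient equals $f_n^{d-1}+f_n^{d-2}g_n+\dots+g_n^{d-1}$ plus terms of lower degree, so its leading term is $d\,z^{(d-1)d^n}$. The last summand has degree $(d-k)d^n<d^{n+1}-k$. This proves (1).

Choose the least $n\geq 1$ with $d^{n-1}|c|\ge2R$. Since $|c|<R$, we have $n\ge2$, and minimality gives $d^{n-2}|c|<2R$. Therefore
$$Q=\frac{f_n-g_n}{d^{\,n-1}c}$$
is monic of degree $m=d^n-k$, where $1\le m\le 2d^2R/|c|$. For $x\in S$, Lemma 2 applies to $f_n(x)\in\operatorname{Prep}(f)$ and to $g_n(x)\in\operatorname{Prep}(g)$. It gives $|f_n(x)-g_n(x)|\le R$, so
$$|Q(x)|\le\tfrac12\qquad(x\in S).\tag{2}$$

**Step 2: products of iterates.** We may assume $|S|\ge 2$. Let $x_1,\dots,x_N$ be any $N\ge2$ distinct points of $S$. For $0\le j<N$, write $j=\sum_s e_sd^s$ in base $d$ and put
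$$P_j=\prod_s f_s^{\,e_s}.$$
This polynomial is monic of degree $j$. It is a product of at most $L=(d-1)\lceil\log_dN\rceil$ iterates of $f$. Let $D\le X^d$ be the product of the denominators of the $a_i$. By Lemma 2, for every $x\in S$,
$$|P_j(x)|\le R^L\qquad\text{and}\qquad D^LP_j(x)\ \text{is an algebraic integer}.\tag{3}$$

**Step 3: one determinant in two bases.** By column operations on the Vandermonde matrix,
$$\Delta:=\prod_{i<i'}(x_{i'}-x_i)=\det\bigl(U_j(x_i)\bigr)_{1\le i\le N,\ 0\le j<N}$$
whenever each $U_j$ is a monic polynomial of degree $j$.

First take $U_j=P_j$. By (3), $D^{LN}\Delta$ is a nonzero algebraic integer, so one of its conjugates has absolute value at least $1$. The set $S$ is stable under $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$. After applying one automorphism to all the $x_i$, we may therefore assume that
$$|\Delta|\ge D^{-LN}.$$

Next take $U_j=Q^{\lfloor j/m\rfloor}P_{j\bmod m}$. By (2) and (3), the entries of column $j$ have absolute value at most $2^{-\lfloor j/m\rfloor}R^L$. Moreover,
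$$\sum_{j=0}^{N-1}\Bigl\lfloor\frac jm\Bigr\rfloor\ge\sum_{j=0}^{N-1}\Bigl(\frac{j+1}m-1\Bigr)\ge\frac{N^2}{2m}-N.$$
Expanding the determinant into its $N!\le N^N$ terms gives
$$|\Delta|\le N^NR^{LN}\,2^{\,N-N^2/(2m)}.$$

Comparing the two bounds and taking $N$-th roots, we obtain
$$2^{N/(2m)}\le 2N(DR)^L.$$
Since $L\ll\log N$, $D\le X^d$ and $R\ll X$, it follows that
$$\frac N{\log N}\ll m\log X\ll\frac R{|c|}\log X.$$
As $|c|\ge X^{-2}$, the right side is $O(X^4)$, so $\log N\ll\log X$. Hence $N\ll(R/|c|)\log^2X$. This bounds the size of every finite subset of $S$, and so it bounds $|S|$. ∎

## 3. Averaging

**Lemma 4.** *Fix the denominators of all the coefficients of $f,g\in\mathcal P(X)$ other than $b_0$. Then only $O(X^\varepsilon)$ denominators of $b_0$ are compatible with $N(f,g)>0$. By symmetry, the same holds with $a_0$ in place of $b_0$.*

*Proof.* Let $M\le X^{2d}$ be the product of the fixed denominators, and let $x$ be a common preperiodic point. Suppose that a prime $p\nmid M$ divides the denominator of $b_0$. Extend $|\cdot|_p$ to $\overline{\mathbb Q}$. Lemma 2 for $f$ gives $|x|_p\le1$. Hence
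$$|g(x)|_p=|b_0|_p>1,\qquad |g(g(x))|_p=|b_0|_p^d>|b_0|_p,$$
contradicting Lemma 2 for $g$.

So the denominator of $b_0$ is an integer $q\le X$ all of whose prime factors divide $M$. For $\delta>0$, the number of such $q$ is at most
$$\sum_q\Bigl(\frac Xq\Bigr)^{\delta}\le X^\delta\prod_{p\mid M}(1-p^{-\delta})^{-1}\ll_\delta(XM)^\delta,$$
because $(1-p^{-\delta})^{-1}\le p^\delta$ whenever $p\ge2^{1/\delta}$. Take $\delta=\varepsilon/(2d+1)$. ∎

**Proof of Theorem 1.** Set $a_{d-1}=0$, and choose the other $2d-1$ coefficients independently and uniformly from $F_X$. Let $B$ be the event $N(f,g)>0$, and put
$$w=\frac1{\max(|b_{d-1}|,X^{-2})}.$$
If $f\ne g$, then $1/|c|\le w$. Indeed, $|c|\ge X^{-2}$ always, and $c=-b_{d-1}$ when $b_{d-1}\ne0$. Since $f\ne g$ with probability at least $1/2$, Proposition 3 gives
$$\frac1{|\mathcal S(X)|}\sum_{(f,g)\in\mathcal S(X)}N(f,g)\ll\log^2X\cdot\mathbb E[Rw\,\mathbf 1_B].\tag{4}$$

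Expand $Rw$ as the sum of the terms $2w$, $|a_i|w$ and $|b_i|w$, and let $Y$ be one of these terms. At least one of $a_0,b_0$ does not occur in $Y$. Condition on all the coefficients except that one. By Lemma 4, the event $B$ occurs for only $O(X^{1+\varepsilon})$ of its $|F_X|\asymp X^2$ values. Thus
$$\mathbb E[Y\mathbf 1_B]\ll X^{-1+\varepsilon}\,\mathbb E[Y].\tag{5}$$

It remains to bound $\mathbb E[Y]$. For $t$ uniform in $F_X$,
$$\mathbb E|t|\ll X^{-2}\sum_{1\le r,q\le X}\frac rq\ll\log X.$$
Inversion permutes $F_X\setminus\{0\}$, so $\mathbb E[w]=\mathbb E|t|+X^2/|F_X|\ll\log X$. The term $|b_{d-1}|w$ is at most $1$, and in every other term the two factors are independent. Hence $\mathbb E[Y]\ll\log^2X$.

By (4) and (5), the average is $O(X^{-1+\varepsilon}\log^4X)$. Since $\varepsilon>0$ is arbitrary, the theorem follows. ∎

## 4. Complement: coordinate slices

Let $I\subseteq\{0,\dots,d-1\}$ contain $0$, and fix rationals $\xi_i$ for $i\notin I$. If $d-1\notin I$, assume $\xi_{d-1}=0$, since otherwise the set of pairs below is empty. Ang and Yap [AY, Theorem 1.4] showed that the following average tends to $0$ when $|I|\ge d/2+3$. No condition on $|I|$ is needed.

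**Theorem 5.** *As $X\to\infty$, the average of $N(f,g)$ over the pairs $(f,g)\in\mathcal S(X)$ with $a_i=b_i=\xi_i$ for all $i\notin I$ is $O_{d,\varepsilon,\xi}(X^{-1+\varepsilon})$.*

*Proof.* Take $X$ so large that every $\xi_i$ lies in $F_X$, and allow implied constants to depend on $\xi$. Let $l=\max I$.

Suppose first that $l\ge1$. We follow the proof of Theorem 1, with the prescribed coefficients held fixed and with
$$w=\frac{1}{\max(|a_l-b_l|,X^{-2})}.$$
Again $1/|c|\le w$, and no term of $Rw$ involves both $a_0$ and $b_0$. So (4) and (5) hold for the slice. The elements of $F_X$ are $X^{-2}$-separated. Hence, for each fixed $a_l\in F_X$, the mean of $w$ over $b_l$ is at most
$$\frac1{|F_X|}\Bigl(X^2+2\sum_{1\le j\le|F_X|}\frac{X^2}j\Bigr)\ll\log X.$$
Every term of $Rw$ other than $|b_l|w$ therefore has mean $O(\log^2X)$. So does that term, since $|b_l|w\le1+|a_l|w$. The conclusion follows as before.

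Now suppose that $I=\{0\}$. Write $a_0=r/q$ and $b_0=r'/q'$ in lowest terms. Then $c=a_0-b_0$ and $R\ll X/q+|c|$. Fix $q$ and $q'$, and put $e=\gcd(q,q')$. We have
$$c=\frac{et}{qq'},\qquad\text{where}\quad t=r\,\frac{q'}e-r'\,\frac qe\in\mathbb Z,\quad 0<|t|\le2X^2.$$
The value of $t$ determines $r$ modulo $q/e$, and $t$ and $r$ together determine $r'$. So each $t$ occurs for at most $3Xe/q$ pairs $(r,r')$. Consequently
$$\sum_{r,r'}\frac1{|c|}\le3Xq'\sum_{0<|t|\le2X^2}\frac1{|t|}\ll X^2\log X,
\qquad\text{and so}\qquad
\sum_{r,r'}\frac R{|c|}\ll\frac{X^3\log X}q.$$
By Lemma 4, for each $q$ only $O(X^\varepsilon)$ values of $q'$ allow $N(f,g)>0$. Applying Proposition 3 and summing over these $q'$ and over $q\le X$, we get $\sum N(f,g)\ll X^{3+\varepsilon}\log^4X$. The slice contains $\asymp X^4$ pairs, which completes the proof. ∎
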